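# In non-linear quantum mechanics, the causal-conditional prescription is the only unbiased one that obeys the no-signaling condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-linear modifications of quantum mechanics were long thought to permit superluminal communication. Kent, and later Helou and Chen, showed that they need not, provided the non-linearity is driven by a state conditioned only on measurements in the past light cone. This causal-conditional prescription now underlies several theories of semiclassical gravity. We prove a converse for arbitrary finite configurations of local operations. The quantity that drives the non-linearity may be assigned by any rule, however non-local, retrocausal or random. We assume that test systems can feel it, however weakly, and that ordinary causal feedback obeys Born's rule. We first show that a deterministic rule obeys the no-signaling condition if and only if its value at each event is fixed by the operations and outcomes in that event's past light cone. Two test systems turn any other dependence into a signal, whose strength we bound from below. We then admit random rules, including hidden-variable ones, and call a rule unbiased if the drive correctly predicts the mean of the observable it stands for. Exactly one unbiased rule obeys the no-signaling condition: the causal-conditional prescription. A similar characterization singles out the Everett prescription.

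## 1. Introduction

Non-linear quantum mechanics (NLQM) serves as a foil against which standard quantum mechanics (sQM) can be tested [1], and it arises whenever a classical field is sourced by a quantum state. Its main obstacle is causality. Gisin [2] and Polchinski [3] showed that non-linear evolution of entangled systems can carry signals faster than light.

The obstacle can be avoided. Kent [4] showed that no such signal arises if the evolution depends only on a *local state*, which takes account of measurements in the past light cone and of no others. Helou and Chen [5] stressed that a non-linear equation predicts nothing until one prescribes which state enters it. They found two reasonable prescriptions that obey the no-signaling condition: the Everett prescription, and one similar to Kent's, which they named causal-conditional. Kaplan and Rajendran [6] have since developed a field theory of the first kind. The second has been applied to optomechanics [7], and has recently been built into causal theories of semiclassical gravity by Fedida and Kent [8] and by Miki *et al.* [9].

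These works show that certain prescriptions are sufficient for causality. Less is known about what is necessary. The general analysis in [5] concerns two measurements. It infers signaling from the appearance of a remote outcome in the formula for a marginal, which leaves open the possibility of cancellations, and it selects its two prescriptions by plausibility. Cavalcanti, Menicucci and Pienaar [10, 11] showed that a verifiable non-linear device avoids signaling only if it distinguishes remote from local preparations of the same state. That condition does not determine what should drive the device. Indeed, Tilloy [12] has objected that using an expectation value is arbitrary, and Fedida and Kent [8] answer mainly that the choice is natural. We know of no derivation of it from causality.

In this article we give one. Theorem 1 classifies all deterministic prescriptions that obey the no-signaling condition, and bounds from below the signal sent by every other one. Theorem 2 allows random prescriptions as well, and shows that causal-conditional is the only unbiased one that does not signal. Both the light cone and the expectation value are conclusions of this theorem. The results hold for any number of events and to all orders in the non-linearity.

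Two of our ingredients are borrowed. That causal feedback cannot signal (Lemma 1) is the argument of [4, 5]. Lemma 3 adapts the Colbeck–Renner argument [13, 14, 15], using chained Bell measurements [16, 17] and the splitting of a state into branches of equal amplitude [18]. That argument must assume that no-signaling persists when a hidden variable is given; see [19] for a study of observable extra variables. Here the non-linearity makes the variable observable, so the assumption follows from ordinary no-signaling.

We first set up Born's rule for multiple measurements with feedback, and then define a general prescription and state our assumptions. Next we classify the deterministic prescriptions. Finally, we prove the uniqueness of the causal-conditional and Everett prescriptions.

## 2. Multiple measurements with feedback in sQM

### 2.1. The weight of a history

An *experiment* $N$ is a finite set of points of Minkowski spacetime, called events, with a description of what is done at each. We write $x\prec y$ if $x\neq y$ and $x$ lies in the closed past light cone $J^-(y)$.

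Each event involves finitely many quantum systems with separable Hilbert spaces. The events involving any one system are totally ordered by $\prec$, so no system travels faster than light. The systems start in a fixed pure product state $\Psi$, and fresh systems are always available. Preparations are part of the experiment, and mixed states are described by including their environment.

There are two kinds of event.

- A *source* $x$ involves a system $S_x$, which it leaves untouched, and carries a classical variable $r_x$ with values in a standard Borel space. We call $r_x$ the *drive*. It is the quantity on which the non-linear Hamiltonian depends, such as a wavefunction, a mass density or a potential.
- An *operation* $y$ has an outcome $a_y$ in a finite set, and Kraus operators $K_y(a_y)$ on its systems with $\sum_{a_y}K_y^\dagger K_y=1$. These may depend measurably on the outcomes and drives at events preceding $y$. An operation with more than one outcome is a *measurement*.

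A step of non-linear evolution is a source followed by the operation $\exp[-iH(r_x)\Delta t/\hbar]$. A retarded potential is an operation that depends on many earlier sources. A source is *active* if some Kraus operator depends on its drive.

We call the list $a$ of outcomes the *record*, and write $a_{\prec x}$ for the part that precedes $x$. A *history* $(a,r)$ has the weight

$$
w_N(a,r)=\Big\|\prod_y K_y(a_y)\,\Psi\Big\|^2 , \tag{1}
$$

with later operations on the left. Spacelike separated operations act on different systems, so their order is irrelevant.

A set $D$ of events is *past-closed* if it contains all predecessors of its members. Deleting the other events gives an experiment $N|D$. For any point $z$, we write $N_z$ for the restriction of $N$ to $J^-(z)$.

### 2.2. Causal feedback

**Lemma 1.** *Let each active drive be a function $r_x=g_x(a_{\prec x})$. For every past-closed $D$,*

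$$
\sum_{a_y:\ y\notin D} w_N\big(a,g(a)\big)=w_{N|D}\big(a_D,g(a_D)\big). \tag{2}
$$

*In particular, the weights sum to one.*

*Proof.* Order the operations compatibly with $\prec$, putting those in $D$ first. The outcome of the last one enters no other Kraus operator, directly or through a drive. Summing over it removes that operation, because $\sum K^\dagger K=1$. Repeat until only $D$ remains. The empty set $D$ gives the normalization. ∎

## 3. Prescriptions and the no-signaling condition in NLQM

### 3.1. A simple example

Charlie sends Alice and Bob the state $(|00\rangle+|11\rangle)/\sqrt2$. A drive $r\in[-1,1]$ stands for the expectation value of $\sigma_z$ on Bob's qubit. Bob also has a test qubit polarized along $z$, which the non-linearity rotates about $y$ by the angle $\kappa r$, where $0<\kappa\le\pi/2$. Measuring it along $x$ gives $s=\pm1$, with

$$
\Pr(s=+1\mid r)=\tfrac12(1+\sin\kappa r). \tag{3}
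$$

Suppose collapse is instantaneous. Then $r=0$ if Alice does nothing, and $r=\pm1$ at random if she measures $\sigma_z$. One test qubit reveals nothing, since the dependence on her outcome cancels. With two test qubits, however, $\mathbb E[s_1s_2]$ is $0$ in the first case and $\sin^2\kappa$ in the second.

Two features of this example are general. Alice can do nothing, which leaves no remote outcome for the drive to depend on. And two test systems measure a variance, in which nothing cancels.

### 3.2. General prescriptions

A *prescription* assigns to each experiment $N$ a probability distribution $P_N$ on its histories. It is *deterministic* if $r=R_N(a)$ almost surely, for some function $R_N$. This function may depend on the whole experiment and on all outcomes, including spacelike and future ones. The prescriptions of [5] are of this type, with

$$
P_N(a)\propto w_N\big(a,R_N(a)\big). \tag{4}
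$$

We do not assume Eq. (4). We make two other assumptions.

**(P) Probes.** Each source has a countable family of measurable *responses* $f(r)\in[0,1]$, and any two values of the drive differ in some response. A probe with response $f$ placed at $x$ yields a bit at $x$. Any finite number of probes may be added without changing $P_N$. Given the history, their bits are independent, and each equals 1 with probability $f(r_x)$.

This says that the drive acts on test systems as a classical field does. Equation (3) supplies such a probe for arbitrarily small $\kappa$, and test masses play this role in semiclassical gravity. The collapse, post-selection, Everett and causal-conditional prescriptions are all unaffected by such probes, which never become entangled with the other systems.

**(C) Correspondence.** Suppose that in $N$ every active drive is almost surely a function $g_x(a_{\prec x})$ of the outcomes in its own past. Then $P_N(a)=w_N(a,g(a))$ for every record that occurs.

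In other words, when the non-linearity is absent or amounts to ordinary feedback, sQM holds. By Lemma 1 these weights sum to one, however $g$ is defined on the other records. The equality in (C) therefore holds for all records.

For Eq. (4), assumption (C) is automatic when the Kraus operators are injective, as they are for slightly unsharp measurements. Every record then occurs, and Lemma 1 makes the normalization one. With sharp measurements, (C) only forbids $R_N$ from suppressing a record entirely by assigning it a drive of zero weight.

### 3.3. The no-signaling condition

The *data at $z$* are the outcomes and probe bits in $J^-(z)$. A prescription obeys the *no-signaling condition* if the data at $z$ have the same distribution in $N$ and in $N_z$, for all $N$, all $z$ and all choices of probes.

This forbids only superluminal communication. To see this, pass from $N$ to $N_z$ by deleting events that have no successors, one at a time. If the condition fails, deleting some $y\notin J^-(z)$ changes the data. If $y$ is not already spacelike to $z$, it lies in the future of $z$. The data can then be sent along a light ray that misses $y$ until they reach a point spacelike to $y$.

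**Lemma 2.** *Assume (P) and no-signaling. Then the joint distribution of the outcomes and drives in $J^-(z)$ is the same in $N$ and in $N_z$.*

*Proof.* Let $F(r)$ list the values of all responses at all sources in $J^-(z)$. It lies in a countable product of copies of $[0,1]$. Fix the outcomes in $J^-(z)$. By (P), the probability that these outcomes occur and that a given collection of probes all yield 1 is a moment of $F$, and every moment arises in this way.

By no-signaling, these moments agree in $N$ and $N_z$. By the Stone–Weierstrass theorem, they determine the joint distribution of the outcomes and $F$. Finally, $F$ is an injective Borel map between standard Borel spaces, and such a map has a Borel inverse on its image [20, Corollary 15.2]. ∎

## 4. Deterministic prescriptions that obey the no-signaling condition

### 4.1. Some example prescriptions

In the examples below and throughout section 5, each source carries a countable list of observables $O$ of $S_x$, each with finite spectrum. The drive is a list of numbers $r_x^O\in[-\|O\|,\|O\|]$ that stand for their values. A suitable list of projectors encodes a position density, or the entire density operator of $S_x$. The Hamiltonian may depend on these numbers in any measurable way.

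Let $\Phi_x=\prod_{y\prec x}K_y(a_y)\Psi$. For $0\le\tau\le\infty$, define recursively

$$
r_x^O=\frac{\sum'\langle\Phi_x|O|\Phi_x\rangle}{\sum'\langle\Phi_x|\Phi_x\rangle}, \tag{5}
$$

where the sums run over the outcomes of those operations $y\prec x$ whose proper time to $x$ is less than $\tau$. We set $r_x^O=0$ if the denominator vanishes, and take $P_N=w_N$.

For $\tau=0$ there are no sums. This is the *causal-conditional* prescription, expressed through Kent's local state, and we denote its drive by $\bar r_x(a_{\prec x})$. For $\tau=\infty$ the drive depends on no outcome. This is the *Everett* prescription. Intermediate values of $\tau$ give further Poincaré-invariant prescriptions.

### 4.2. A complete classification

Consider any deterministic prescription, with drives of any kind. The whole record of $N_x$ is $a_{\prec x}$. In that experiment, the drive at $x$ is therefore some function $g_x(a_{\prec x})$, which depends only on $N_x$. We fix its values arbitrarily on records that do not occur in $N_x$.

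**Theorem 1.** *For a deterministic prescription satisfying (P) and (C), the following are equivalent.*

1. *The prescription obeys the no-signaling condition.*
2. *In every experiment and at every source, $r_x=g_x(a_{\prec x})$ almost surely.*
3. *For every $N$ and every past-closed $D$, the marginal of $P_N$ on $D$ is $P_{N|D}$.*

*Moreover, place two probes with response $f$ at $x$, and let $\Delta$ be the total variation distance between the data at $x$ in $N$ and in $N_x$. Then, even without (C),*

$$
\Delta\ \ge\ \tfrac45\,\mathbb E_N\Big[\big(f(r_x)-f(g_x(a_{\prec x}))\big)^2\Big]. \tag{6}
$$

*Proof.* Let $b_1,b_2\in\{0,1\}$ be the probe bits, and put $f_0=f(g_x(a_{\prec x}))$. Bob can compute

$$
T=(b_1-f_0)(b_2-f_0)
$$

from the data at $x$. By (P), the mean of $T$ given the history is $(f(r_x)-f_0)^2$. Hence $T$ has mean zero in $N_x$, while its mean in $N$ is the expectation in Eq. (6). Since $-\tfrac14\le T\le1$, the two means differ by at most $\tfrac54\Delta$. This proves Eq. (6).

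If statement 1 holds, then $\Delta=0$ for each of the countably many responses. The responses distinguish all drives, so statement 2 follows.

If statement 2 holds, (C) gives $P_N(a)=w_N(a,g(a))$, and likewise for $N|D$. For $x\in D$ we have $(N|D)_x=N_x$, so the same functions $g_x$ appear in both. Lemma 1 gives statement 3.

Statement 3 implies statement 1, by (P), when $D$ is the set of events in $J^-(z)$. ∎

The quadratic form of Eq. (6) is optimal. In section 3.1 the bound is $\frac15\sin^2\kappa$, and the exact distance is $\frac12\sin^2\kappa$.

The proof of Eq. (6) uses no property of the dynamics, so it also applies to continuous evolution and continuous records. Nor must the non-linearity be switched off outside the light cone. In place of $N_x$, one may use any experiment that agrees with $N$ in $J^-(x)$ and has no measurement elsewhere, and define $g_x$ from it.

Theorem 1 shows that *every* deterministic no-signaling prescription is equivalent to sQM with classical feedback sent no faster than light. Its Bell correlations are therefore quantum correlations. By statement 3, it also cannot "jam" the correlations between distant parties in the sense of [21], although our no-signaling condition does not forbid this directly.

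The theorem covers all of Alice's choices, including unitary ones. For example, a drive in Bob's laboratory equal to the simultaneous polarization of Alice's qubit violates statement 2 even without collapse, because Alice can flip that qubit (compare [3]).

## 5. Causal-conditional: the only unbiased prescription that does not signal

Theorem 1 leaves two questions open. Every member of the family (5) obeys the no-signaling condition, so what distinguishes one of them? And what if the drive is random, as it is when it is built from hidden variables? The Appendix shows that the classification then fails. One further requirement settles both questions.

Let $O=\sum_{k=1}^d o_k\Pi_k$ be a listed observable at $x$, with distinct eigenvalues $o_k$. An *ideal measurement of $O$* consists of two operations appended to $N_x$. The first, at $y\succ x$, couples $S_x$ to a fresh finite-dimensional apparatus $AB$:

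$$
\varphi\otimes|{\rm ready}\rangle\ \mapsto\ \sum_k\Pi_k\varphi\otimes\xi_k . \tag{7}
$$

In the unit vector $\xi_k$, the pointer $B$ is supported on a set $I_k$ of basis states, and the sets $I_k$ are disjoint. The second operation, at $z_B\succ y$, reads $B$ in this basis. The result is $o=o_k$ if the reading lies in $I_k$.

We call a prescription *unbiased at $x$* if, for each listed $O$ and each ideal measurement of it,

$$
\mathbb E[\,o\mid a_{\prec x},\,r_x\,]=r_x^O\quad\text{almost surely}. \tag{8}
$$

It is *unbiased* if this holds at every source of every experiment. For gravity, Eq. (8) says that the mass inferred from the field is, on average, the mass one finds on looking, whatever has been observed before.

This condition is mild. Instantaneous collapse and post-selection both satisfy it. So does any rule that gives $O$ a definite value which an ideal measurement then reveals. The Everett prescription violates it after a measurement, and this is the violation that Page and Geilker looked for and did not find [22].

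**Theorem 2.** *A prescription satisfying (P) and (C), deterministic or not, is unbiased and obeys the no-signaling condition if and only if it is the causal-conditional prescription.*

### 5.1. An example

Charlie prepares a qubit $S$ in $(|0\rangle+|1\rangle)/\sqrt2$, which could describe a mass in two places. The drive stands for $\sigma_z$, and one probe of the form (3) yields $s=\pm1$. Then $S$ is copied onto a pointer $B$, giving $(|00\rangle+|11\rangle)/\sqrt2$. Bob reads $B$ and obtains $\beta=\pm1$.

Let $c=|\mathbb E[s\beta]|$. For an unbiased prescription, $c=\mathbb E[r\sin\kappa r]$. This is positive unless $r$ almost surely takes its causal-conditional value, zero. We show that $c>0$ forces either a signal or a departure from sQM, by the monogamy argument of [17].

Send $S$ to Alice, spacelike to Bob. Fix $n\ge1$ and set $\theta_l=l\pi/4n$ for $l=0,\dots,2n$. Measurement $l$ tests the state $\cos\theta_l|0\rangle+\sin\theta_l|1\rangle$, and gives $\beta_l=+1$ on success and $-1$ otherwise. Bob performs the even measurements and Alice the odd ones. Measurements $0$ and $2n$ are both Bob's original one, with $\beta_0=\beta$ and $\beta_{2n}=-\beta$. When measurements $l$ and $l+1$ are performed together, sQM predicts that they disagree with probability $\sin^2(\pi/4n)$.

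For this example we drop (C) and no-signaling. Suppose instead that, for all $n$, the distribution of each pair of results is within $\epsilon$ of the sQM prediction in total variation. Suppose also that changing or omitting one party's measurement moves the other party's data, which include $s$, by at most $\delta$.

Follow $\mathbb E[s\beta_l]$ from the original experiment, through the $2n$ pairs of measurements, and back to the original experiment. Its net change has magnitude $2c$. Within each pair it changes by at most $2[\sin^2(\pi/4n)+\epsilon]$. Each of the $2n+1$ changes of experiment moves it by at most $2\delta$. Hence

$$
c\le\frac{\pi^2}{8n}+(2n+1)(\delta+\epsilon).
$$

For $0<c\le1$, choose $n=\lceil\pi^2/4c\rceil$. The first term is then at most $c/2$, and $2n+1<8/c$. Therefore

$$
\delta+\epsilon\ \ge\ c^2/16. \tag{9}
$$

For instance, a field sourced by the actual position of the mass has $r=\pm1$, so $\delta+\epsilon\ge\frac1{16}\sin^2\kappa$.

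### 5.2. Proof that no other unbiased prescription obeys the no-signaling condition

The example relied on two branches of equal amplitude. For a general state, we design the apparatus so that almost all of the weight lies in branches of equal amplitude. We then proceed by induction along the causal order, which accounts for the non-linear evolution that prepared the state.

**Lemma 3.** *Assume (P), (C) and no-signaling. Suppose that in $N_x$ the drive at each source $x'\prec x$ is almost surely a function of $a_{\prec x'}$. Fix a value $\alpha$ of $a_{\prec x}$ with positive probability. Let $\psi$ be the corresponding normalized vector $\Phi_x$, and let $p_k=\|\Pi_k\psi\|^2$. For each integer $M\ge d$ there is an ideal measurement of $O$ such that*

$$
\big|\Pr(G,\ o=o_k)-p_k\Pr(G)\big|\le 2d/M \tag{10}
$$

*for all $k$ and all $G=\{a_{\prec x}=\alpha,\ r_x\in\Gamma\}$ with $\Gamma$ a Borel set.*

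*Proof.* **The apparatus.** Write $p_k=m_k/M+e_k$, where $m_k$ is an integer and $0\le e_k<1/M$. Put $m=\sum_k m_k$ and $e=\sum_k e_k$. Then $e=1-m/M<d/M$, so $m\ge1$. Take $I_k=\{(k,j):0\le j\le m_k\}$ and

$$
\xi_k=\frac1{\sqrt{p_k}}\Big(\sqrt{e_k}\,|k,0\rangle_A|k,0\rangle_B+\frac1{\sqrt M}\sum_{j=1}^{m_k}|k,j\rangle_A|k,j\rangle_B\Big).
$$

If $p_k=0$, take $\xi_k=|k,0\rangle_A|k,0\rangle_B$. Call a label $i=(k,j)$ *regular* if $j\ge1$.

Given the record $\alpha$, the state after the coupling (7) is

$$
\sum_i\sqrt{\mu_i}\;\phi_i\otimes|i\rangle_B,\qquad \phi_{(k,j)}=\frac{\Pi_k\psi}{\sqrt{p_k}}\otimes|k,j\rangle_A, \tag{11}
$$

where terms with $p_k=0$ are omitted. The $\phi_i$ are orthonormal. We have $\mu_i=1/M$ for regular labels, and $\mu_{(k,0)}=e_k$.

**Regular readings are equally likely on $G$.** Fix distinct regular labels $i,i'$ and an integer $n\ge1$, and let $\theta_l=l\pi/4n$ as before.

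For even $l$, Bob measures $B$ at $z_B$ in the pointer basis rotated by $\theta_l$ in the plane of $|i\rangle$ and $|i'\rangle$. Let $Y_l$ denote his finding $\cos\theta_l|i\rangle+\sin\theta_l|i'\rangle$. For $l=0$ and $l=2n$ he uses the original measurement, so $Y_0$ is the reading $i$ and $Y_{2n}$ is the reading $i'$.

For odd $l$, Alice receives all systems other than $B$ at an event $z_A\succ y$ spacelike to $z_B$. She tests the vector $\cos\theta_l\,\phi_i+\sin\theta_l\,\phi_{i'}$, and $Y_l$ denotes her success.

Let $q_l$ be the probability of $G\cap Y_l$ when measurement $l$ alone follows the coupling. Let $N^{(l)}$ be the experiment in which measurements $l$ and $l+1$ both follow it. By Lemma 2, applied at $z_A$ and at $z_B$, the probabilities of $G\cap Y_l$ and $G\cap Y_{l+1}$ in $N^{(l)}$ are still $q_l$ and $q_{l+1}$.

The active sources of $N^{(l)}$ all precede $x$. By Lemma 2, their drives are the same functions of past outcomes as in $N_x$. Thus (C) applies, and outcome probabilities given $\alpha$ follow from Eq. (11). Each of $Y_l$ and $Y_{l+1}$ has conditional probability $1/M$, and both occur with conditional probability $\cos^2(\pi/4n)/M$. Since $G$ implies $a_{\prec x}=\alpha$,

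$$
|q_l-q_{l+1}|\le\Pr\big(a_{\prec x}=\alpha,\ \text{exactly one of }Y_l,Y_{l+1}\big)\le\frac2M\sin^2\frac{\pi}{4n}.
$$

Summing over $l=0,\dots,2n-1$ gives $|q_0-q_{2n}|\le\pi^2/(4nM)$. Both $q_0$ and $q_{2n}$ refer to the original ideal measurement, and neither depends on $n$. They are therefore equal. So in that experiment, $\Pr(G,\text{ reading }i)$ has a common value $q$ for all regular $i$.

**Counting.** Let $\eta_k=\Pr(G,\text{ reading }(k,0))$ and $\eta=\sum_k\eta_k$. By (C) and Eq. (11), $0\le\eta_k\le e_k$. We have $\Pr(G)=mq+\eta$ and $\Pr(G,o=o_k)=m_kq+\eta_k$. Hence

$$
\Big|\Pr(G,o=o_k)-\frac{m_k}{m}\Pr(G)\Big|=\Big|\eta_k-\frac{m_k}{m}\eta\Big|\le e.
$$

Also $|p_k-m_k/m|=|e_k-(m_k/m)e|\le e$. Adding the two estimates gives Eq. (10). ∎

*Proof of Theorem 2.* The causal-conditional prescription satisfies (C) by definition, and obeys the no-signaling condition by Theorem 1. Its drive is a function of $a_{\prec x}$, and given that record the mean result of an ideal measurement is $\langle\psi|O|\psi\rangle=\bar r_x^O$. It is therefore unbiased.

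Conversely, take an unbiased no-signaling prescription. We show that $r_x=\bar r_x(a_{\prec x})$ almost surely, in every experiment $N$, by induction on the number of sources preceding $x$.

Each source $x'\prec x$ has fewer sources preceding it, so we may assume the claim for all such $x'$. If there are none, there is nothing to assume. Lemma 3 then applies, and its vector $\psi$ is the causal-conditional state, so $\sum_k o_kp_k=\bar r_x^O(\alpha)$. Multiplying Eq. (10) by $o_k$ and summing gives

$$
\big|\mathbb E[1_G\,o]-\bar r_x^O(\alpha)\Pr(G)\big|\le 2d^2\|O\|/M .
$$

By Eq. (8), $\mathbb E[1_G\,o]=\mathbb E[1_G\,r_x^O]$. The left side now involves only the distribution of $(a_{\prec x},r_x)$. By Lemma 2, that distribution is the same as in $N$, whatever apparatus follows. Letting $M\to\infty$ gives

$$
\mathbb E_N\big[1_G\,\big(r_x^O-\bar r_x^O(\alpha)\big)\big]=0 .
$$

Choose $\Gamma=\{r^O>\bar r_x^O(\alpha)\}$, and then $\Gamma=\{r^O<\bar r_x^O(\alpha)\}$. In both cases $G$ must have probability zero. There are finitely many $\alpha$ and countably many $O$, so $r_x=\bar r_x(a_{\prec x})$ almost surely. This completes the induction.

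All drives are now the causal-conditional ones, and (C) gives $P_N(a)=w_N(a,\bar r(a))$. ∎

### 5.3. The Everett prescription

The causal-conditional prescription depends on where measurements are said to occur. One might instead demand that this make no difference.

Given $N$, define its *postponed* version $N^\sharp$ as follows. Each measurement is replaced by the unitary that writes its outcome coherently into fresh pointers. Later operations are controlled by copies of these pointers in place of the outcomes. One final operation, in the future of all other events, reads the whole record. Call a prescription *cut-independent* if $P_{N^\sharp}=P_N$ for all $N$.

**Corollary.** *Among prescriptions satisfying (P) and (C), the Everett prescription is the only one that obeys the no-signaling condition, is cut-independent, and is unbiased at every source with no measurement in its past.*

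*Proof.* No source of $N^\sharp$ has a measurement in its past. The induction in section 5.2 uses Eq. (8) only at $x$ and at sources preceding it, so $P_{N^\sharp}$ is causal-conditional. Pointer states for different records are orthogonal. By induction along $\prec$, the drives of $N^\sharp$ are therefore those given for $N$ by Eq. (5) with $\tau=\infty$, and the final reading has the distribution (1). By cut-independence, $P_N$ is the Everett distribution.

Conversely, the same computation shows that the Everett prescription is cut-independent. It obeys the no-signaling condition by Theorem 1. It agrees with causal-conditional, and so is unbiased, at sources that follow no measurement. ∎

The two prescriptions differ. After $\sigma_z$ is measured on $(|0\rangle+|1\rangle)/\sqrt2$, one gives the drive $\pm1$ and the other gives $0$. Under (P) and (C), no prescription can therefore be unbiased, cut-independent and no-signaling at once.

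## 6. Conclusions

Conditioning on the past light cone was introduced as one way to make NLQM causal. We have shown that, under (P) and (C), there is little alternative. A deterministic prescription obeys the no-signaling condition exactly when it amounts to causal feedback, and otherwise it sends a signal at least as strong as Eq. (6). If the drive must also be an unbiased estimate of the observable it stands for, it is the causal-conditional expectation value, even when hidden variables are allowed. The two prescriptions that Helou and Chen found reasonable are thus each characterized by a uniqueness theorem.

The assumptions set the scope of these results. Assumption (P) does not cover a non-linearity that acts only on the system that produces it and cannot be coupled to a test system. Models with spontaneous collapse, such as [23], violate (C) unless their collapses are listed as operations, although Eq. (9) still constrains them. Theorem 2 uses finitely many localized systems, on which arbitrary linear operations can be performed without further non-linear evolution. We have not proved it for continuum quantum fields or on a dynamical spacetime. Finally, our results do not say which processes count as measurements. They show that any unbiased causal theory of this kind must answer that question.

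## Appendix: A random prescription with superquantum correlations

We show that Theorem 1 needs determinism. Fix two spacelike separated points $x$ and $y$. Let the drives there be bits, and let all other drives be constant. Let $u,v\in\{0,1\}$ be settings determined by $N_x$ and $N_y$ respectively.

If $N$ has a source at only one of the two points, its drive is a fair coin. If it has sources at both, $r_x$ is a fair coin and $r_y=r_x\oplus uv$. Call this distribution $Q_N(r)$, and set

$$
P_N(a,r)=Q_N(r)\,w_N(a,r),
$$

with probes added as in (P).

For fixed $r$, Lemma 1 applies with constant drives. Each bit separately is fair, so the marginal of $Q_N$ on a past-closed set $D$ is $Q_{N|D}$. The marginal of $P_N$ on $D$ is therefore $P_{N|D}$, and the prescription obeys the no-signaling condition.

It also satisfies (C). Neither bit is a function of the outcomes in its past, so the hypothesis of (C) holds only when neither is active, and then $P_N(a)=w_N$.

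Nevertheless, Alice and Bob can use their drives to set two pointers, whose readings then satisfy $a_A\oplus a_B=uv$. This is a Popescu–Rohrlich box [24], which sQM with causal feedback cannot produce. By Theorem 2, no unbiased no-signaling prescription satisfying (P) and (C) can produce it either.
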